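\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\O{\mathcal O}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\si{{\sigma}}

\numberwithin{equation}{section}

\begin{document}

\title[Norm inflation for KdV and KP from $L^2$ conservation]
{Norm inflation for KdV and KP from the conservation of the $L^2$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Carles' theorems on norm inflation with loss
  of regularity for the KdV, KP-I and KP-II equations, on the whole
  space and on the torus. One argument covers all cases. It uses the
  conservation of the $L^2$ norm, and the weak form of the equation
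  with two test functions: a wave packet, and the square of its
  envelope. It involves no corrector, no bootstrap argument, and no
  estimate on the derivatives of the solution.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}

Let $M$ be $\R$ or $\T=\R/2\pi\Z$. This note concerns real-valued
solutions of the Korteweg-de Vries (KdV) equation on $M$,
\begin{equation}\label{eq:kdv}
  \d_t v+\d_x^3v=6v\d_xv,\quad v_{\mid t=0}=v_0,
\end{equation}
and of the Kadomtsev-Petviashvili (KP) equations on $M^2$,
\begin{equation}\label{eq:kp}
  \d_tv+v\d_xv+\d_x^3v+\lambda\d_x^{-1}\d_y^2v=0,\quad v_{\mid t=0}=v_0,
\end{equation}
where $\lambda=-1$ (KP-I) or $\lambda=1$ (KP-II). For KP, regularity is
measured by
\[
  \|f\|_{H^{s_1,s_2}}
  =\|(1-\d_x^2)^{s_1/2}(1-\d_y^2)^{s_2/2}f\|_{L^2(M^2)}.
\]

The threshold for the well-posedness of KdV is $H^{-1}(M)$. The flow is
continuous on this space (Killip and Vi\c san \cite{KV}), while Molinet
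\cite{Mo11,Mo12} used the Miura transform to show that it is
discontinuous in $H^s(M)$ for $s<-1$. The KP-II equation is locally
well-posed in $H^{-1/2,0}(\R^2)$ \cite{HHK}, and in $H^{s,0}(\T^2)$ for
$s>-1/90$ \cite{HST}. The KP-I equation is well-posed in its energy
space on $\R^2$ \cite{IKT}, although its flow map is not $C^2$ in any
Sobolev space \cite{MST}.

Recently, Carles \cite{Ca} proved norm inflation with an arbitrary loss
of regularity, for KdV when $s<-1$ and for KP when $s_1+2s_2<-1$. He
builds a WKB approximation with three harmonics, their correctors and a
mean term, and justifies it by semiclassical energy estimates ($H^2$
for KdV, $H^3$ for KP) and a bootstrap argument. Our purpose is to
obtain the same theorems without this construction.
\smallbreak

All our data have the form $v_0=\d_xf$ with $f\in C_0^\infty(M^d)$,
where $d=1$ for KdV and $d=2$ for KP. For such data, the solution is
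globally defined, and
\begin{equation}\label{eq:mass}
  v\in C([0,\infty);L^2(M^d)),\qquad \|v(t)\|_{L^2}=\|v_0\|_{L^2}.
\end{equation}
See \cite{BS} for KdV, \cite{Bo} for KP-II, \cite[Theorem~1.1]{IKT} for
KP-I on $\R^2$, and \cite{IK} for KP-I on $\T^2$. We take nothing else
from the Cauchy theory, and even global existence is only a convenience
(see Appendix~\ref{sec:exist}).

\subsection{Main results}

Below, $N\ge3$ is an integer, limits are taken as $N\to\infty$, and
$v^N$ is the solution with initial datum $v_0^N$.

\begin{theorem}[KdV]\label{theo:kdv}
  There are $v_0^N\in C_0^\infty(M)$ and positive times $T_N\to0$ such
  that $\|v_0^N\|_{H^s}\to0$ for every $s<-1$, and the solutions of
  \eqref{eq:kdv} have the following properties.
  \begin{itemize}
  \item For all $s_1,s_2<-1$, there are positive times $t_N\to0$ such
    that
    \[
      \|v^N(t_N)\|_{H^{s_2}}\to0,\qquad
      \frac{\|v^N(t_N)\|_{H^{s_2}}}{\|v_0^N\|_{H^{s_1}}}\to\infty.
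    \]
  \item For every $K>0$,
    \[
      \inf_{\si\ge-K}\|v^N(T_N)\|_{H^\si}\to\infty.
    \]
  \item Consequently, given $s_1<-1$ and $K,\delta>0$, every large $N$
    satisfies $\|v_0^N\|_{H^{s_1}}<\delta$, $0<T_N<\delta$, and
    $\|v^N(T_N)\|_{H^\si}>1/\delta$ for all $\si\ge-K$.
  \end{itemize}
\end{theorem}

\begin{theorem}[KP]\label{theo:kp}
  Let $\lambda=\pm1$. There are $v_0^N\in C_0^\infty(M^2)$ and positive
  times $T_N\to0$ such that $\|v_0^N\|_{H^{s_1,s_2}}\to0$ whenever
  $s_1+2s_2<-1$, and the solutions of \eqref{eq:kp} have the following
  properties.
  \begin{itemize}
  \item For every $K>0$,
    \[
      \inf_{\si_1,\si_2\ge-K}\|v^N(T_N)\|_{H^{\si_1,\si_2}}\to\infty.
    \]
  \item Consequently, given $s_1+2s_2<-1$ and $K,\delta>0$, every large
    $N$ satisfies $\|v_0^N\|_{H^{s_1,s_2}}<\delta$, $0<T_N<\delta$, and
    $\|v^N(T_N)\|_{H^{\si_1,\si_2}}>1/\delta$ for all
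    $\si_1,\si_2\ge-K$.
  \end{itemize}
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of \cite{Ca}. The
families indexed there by $0<\varepsilon\le1$ are obtained with
$N=N_0+\lceil1/\varepsilon\rceil$ and $N_0$ large. The target indices
considered there for KP satisfy $\si_1,\si_2\le0$ and
$\si_1+2\si_2\ge-K$, hence $\si_1,\si_2\ge-K$. We do not need the sign
conditions $s_1,s_2\le0$ of \cite{Ca}, but the threshold
$s_1+2s_2<-1$ is the same.

\subsection{Scheme of the proof}

Start from a wave packet $Aa\cos\theta$, with amplitude $A\ge N$, a
fixed envelope $a$, and frequency $N$ in $x$ (and $N^2$ in $y$ for KP).
We test the equation twice.

The first test function is the packet itself. It shows that the scalar
product of $v$ with the packet is almost constant for $t\ll1/(AN)$.
The $L^2$ norm of $v$ is constant, so $v$ equals the packet up to an
error $o(A)$ in $L^2$.

This bound is far larger than the low frequency term that we want to
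detect. It is nevertheless sufficient, because it determines $v^2$ up
to $o(A^2)$ in $L^1$, and $v^2$ is the flux which drives the low
frequencies. A second test function, independent of $N$, shows that
they reach the size $A^2T$ at time $T$. We thus need
\[
  ANT\ll1\ll A^2T,
\]
which can be arranged as soon as $A\gg N$. This leaves room for the
data to be small in $H^s$ for all $s<-1$.
\smallbreak

The mechanism, in which a wave interacts with its conjugate to create a
non-oscillating term (the zero mode), is that of \cite{Ca}, and earlier
of \cite{CDS,CK} for Schr\"odinger equations; see also \cite{BT} for
transfers from high to low frequencies. We also borrow from \cite{Ca}
the frequencies $(N,N^2)$ and the idea of writing the packet as an
$x$-derivative. The first step above is the classical weak-strong
stability computation of Leray \cite{Le} and Dafermos \cite{Da}, in a
crude form. Testing a solution against wave packets is a method of
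Ifrim and Tataru \cite{IT}, and Jeong and Oh \cite{JO} have used energy
and duality arguments to prove ill-posedness for degenerate dispersive
equations. What we add is the observation that the two tests together
make an accurate approximation of $v$ unnecessary.

\subsection{Organization of the paper}

Section~\ref{sec:zero} contains the argument, for both equations at
once. Theorems~\ref{theo:kdv} and~\ref{theo:kp} are read off from it in
Sections~\ref{sec:kdv} and~\ref{sec:kp}. Appendix~\ref{sec:exist},
which is not used in these sections, explains how to avoid the global
Cauchy theory.

\section{Creation of the zero mode}\label{sec:zero}

We write $(f,g)=\int_{M^d}fg$. Implicit constants do not depend on $N$
or $t$.

\subsection{Weak formulation}

For KP, let $\mu=1/2$. For KdV, let $\mu=-3$ and $\lambda=0$, and
delete the terms containing $y$ from all formulas. After one
differentiation in $x$, both equations become
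\[
  Pv+\mu\,\d_x^2(v^2)=0,\qquad P=\d_t\d_x+\d_x^4+\lambda\d_y^2,
\]
in the sense of distributions. Let $\Phi$ be smooth on $\R\times M^d$,
and supported in a fixed compact set in space. Testing against
$\zeta(t)\Phi$ for all $\zeta\in C_0^\infty(0,\infty)$ gives
\begin{equation}\label{eq:weak}
  \frac{d}{dt}(v,\d_x\Phi)=(v,P\Phi)+\mu\,(v^2,\d_x^2\Phi).
\end{equation}
The right hand side is continuous on $[0,\infty)$ by \eqref{eq:mass},
so this identity holds in the classical sense.

\subsection{The wave packet}

Fix a real function $a\in C_0^\infty(M^d)$ such that
$\varphi:=\d_x(a^2)$ is not identically zero. Define
\begin{gather*}
  \theta=Nx+N^2y+(1-\lambda)N^3t,\qquad \Psi=N^{-1}a\sin\theta,\\
  p=\d_x\Psi=a\cos\theta+N^{-1}(\d_xa)\sin\theta.
\end{gather*}
Since $N$ is an integer, these functions are well defined on the torus.
We have
\begin{equation}\label{eq:bounds}
  \|p\|_{L^2}\lesssim1,\qquad \|\d_xp\|_{L^\infty}\lesssim N,\qquad
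  \|P\Psi\|_{L^2}\lesssim N^2.
\end{equation}
The first two bounds are clear. For the third, note that
\[
  P\sin\theta=\big(-(1-\lambda)+1-\lambda\big)N^4\sin\theta=0.
\]
In each of the other terms of the Leibniz expansion of
$P(a\sin\theta)$, the factor $\sin\theta$ receives one $\d_t$, or at
most three $\d_x$, or at most one $\d_y$. These terms are therefore
$\O(N^3)$ in $L^2$.

Next, $p^2=\frac12a^2+\frac12a^2\cos2\theta+\O(1/N)$ in $L^1$. An
integration by parts in $x$ in the oscillating term yields, for every
fixed smooth function $g$,
\begin{equation}\label{eq:average}
  (p(t)^2,g)=\tfrac12(a^2,g)+\O(1/N).
\end{equation}

We now choose
\begin{equation}\label{eq:choice}
  A=N(\log N)^2,\qquad T=T_N=\frac1{N^2(\log N)^3},\qquad
  v_0=v_0^N=Ap(0).
\end{equation}
Then $v_0=\d_x(A\Psi(0))$, so \eqref{eq:mass} applies, and
\[
  A\ge N,\qquad ANT=\frac1{\log N},\qquad A^2T=\log N.
\]

\subsection{First test: the solution follows the packet}

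\begin{lemma}\label{lem:close}
  We have $\displaystyle\sup_{0\le t\le T}\|v(t)-Ap(t)\|_{L^2}=o(A)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:mass}, $\|v(t)\|_{L^2}=A\|p(0)\|_{L^2}\lesssim A$. Take
  $\Phi=\Psi$ in \eqref{eq:weak}, and use \eqref{eq:bounds}:
  \[
    \Big|\frac d{dt}(v,p)\Big|
    \le\|v\|_{L^2}\|P\Psi\|_{L^2}
    +|\mu|\,\|v\|_{L^2}^2\|\d_xp\|_{L^\infty}
    \lesssim AN^2+A^2N\lesssim A^2N.
  \]
  Thus $(v(t),p(t))=A\|p(0)\|_{L^2}^2+\O(A^2NT)$ on $[0,T]$, and
  \begin{align*}
    \|v(t)-Ap(t)\|_{L^2}^2
    &=A^2\|p(0)\|_{L^2}^2-2A(v(t),p(t))+A^2\|p(t)\|_{L^2}^2\\
    &=A^2\Big(\|p(t)\|_{L^2}^2-\|p(0)\|_{L^2}^2+\O(ANT)\Big).
  \end{align*}
  By \eqref{eq:average} with $g=1$, the last parenthesis is
  $\O(1/N+1/\log N)$.
\end{proof}

\subsection{Second test: the zero mode grows}

\begin{proposition}\label{prop:growth}
  We have
  $\displaystyle(v(T),\varphi)
  =\Big(-\frac\mu2\|\varphi\|_{L^2}^2+o(1)\Big)\log N$.
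\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:close}, uniformly on $[0,T]$,
  \[
    \|v^2-A^2p^2\|_{L^1}\le\|v-Ap\|_{L^2}\|v+Ap\|_{L^2}=o(A^2).
  \]
  Take $\Phi=a^2$ in \eqref{eq:weak}. This function does not depend on
  $N$, so $(v,P\Phi)=\O(A)$. Using \eqref{eq:average} with
  $g=\d_x\varphi$, we get, uniformly on $[0,T]$,
  \[
    \frac d{dt}(v,\varphi)=\O(A)+\mu(v^2,\d_x\varphi)
    =A^2\Big(\frac\mu2(a^2,\d_x\varphi)+o(1)\Big).
  \]
  Integration by parts gives
  $(a^2,\d_x\varphi)=-\|\varphi\|_{L^2}^2$, and also
  \[
    (v_0,\varphi)=-\frac AN\big(\sin\theta_{\mid t=0},a\,\d_x\varphi\big)
    =\O(A/N^2)=o(1).
  \]
  It remains to integrate over $[0,T]$ and to recall that
  $A^2T=\log N$.
\end{proof}

\section{KdV: proof of Theorem~\ref{theo:kdv}}\label{sec:kdv}

The datum \eqref{eq:choice} can be written
\begin{equation}\label{eq:data}
  v_0^N=A\operatorname{Re}
  \Big(\big(a-iN^{-1}\d_xa\big)e^{i\theta_{\mid t=0}}\Big),
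\end{equation}
where $a-iN^{-1}\d_xa$ is bounded in every Sobolev space.
Multiplication by $e^{iNx}$ translates the Fourier transform by $N$.
Hence Peetre's inequality
\[
  \langle\xi+k\rangle^s\le2^{|s|/2}\langle k\rangle^s
  \langle\xi\rangle^{|s|},\qquad \langle\xi\rangle=(1+\xi^2)^{1/2},
\]
yields $\|v_0^N\|_{H^s}\lesssim AN^s=N^{1+s}(\log N)^2$. This tends to
$0$ if $s<-1$.

For $\si\ge-K$ and $N$ large, Proposition~\ref{prop:growth} gives
\[
  \|v^N(T_N)\|_{H^\si}\ge\|v^N(T_N)\|_{H^{-K}}
  \ge\frac{|(v^N(T_N),\varphi)|}{\|\varphi\|_{H^K}}\ge c_K\log N,
\]
with $c_K>0$. This proves the second and third points.

For the first point, let $r_N=\|v_0^N\|_{H^{\max(s_1,s_2)}}$, so that
$r_N>0$ and $r_N\to0$. For $N$ large,
\[
  \|v^N(0)\|_{H^{s_2}}\le r_N<\sqrt{r_N}<\|v^N(T_N)\|_{H^{s_2}}.
\]
The map $t\mapsto\|v^N(t)\|_{H^{s_2}}$ is continuous by
\eqref{eq:mass}, so it takes the value $\sqrt{r_N}$ at some
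$t_N\in(0,T_N)$. This value tends to $0$, and its ratio to
$\|v_0^N\|_{H^{s_1}}$ is at least $r_N^{-1/2}\to\infty$. \qed

\section{KP: proof of Theorem~\ref{theo:kp}}\label{sec:kp}

The exponential in \eqref{eq:data} is now $e^{i(Nx+N^2y)}$. Peetre's
inequality in each variable gives
\[
  \|v_0^N\|_{H^{s_1,s_2}}\lesssim AN^{s_1}N^{2s_2}
  =N^{1+s_1+2s_2}(\log N)^2,
\]
which tends to $0$ if $s_1+2s_2<-1$. For $\si_1,\si_2\ge-K$ and $N$
large, Proposition~\ref{prop:growth} gives
\[
  \|v^N(T_N)\|_{H^{\si_1,\si_2}}
  \ge\frac{|(v^N(T_N),\varphi)|}{\|\varphi\|_{H^{K,K}}}\ge c_K\log N.
\]
Both points follow. \qed

\appendix

\section{Doing without the global Cauchy theory}\label{sec:exist}

The global results quoted for \eqref{eq:mass} only serve to ensure that
the solution lives until the time $T$. For the reader who prefers not
to rely on them, here is a direct argument. It is a
Cauchy-Kovalevskaya type estimate for the Picard series (see \cite{Ki}
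for the use of such series in norm inflation).

Choose $a$ real, with $\d_x(a^2)\not\equiv0$ and $\hat a$ supported in
$[-1,1]^d$: take $a=\cos x$ on $\T^d$, and a Schwartz function on
$\R^d$. Then $\hat v_0$ is supported in
$B=\{|\xi|\le2N,\ |\eta|\le2N^2\}$. Normalize the Fourier transform so
that $\widehat{fg}=\hat f*\hat g$, and let
$\|f\|_W=\|\hat f\|_{L^1}+\|\hat f\|_{L^2}$, with the counting measure
in the periodic case. Then $\|fg\|_W\le\|f\|_W\|g\|_W$ and
$\|v_0\|_W\lesssim A$. The linear group $S(t)$, with symbol
$e^{it(\xi^3-\lambda\eta^2/\xi)}$ (set equal to $1$ at $\xi=0$),
preserves this norm. Define
\[
  w_1=S(t)v_0,\qquad
  w_n=-\mu\sum_{j+k=n}\int_0^tS(t-s)\d_x(w_jw_k)(s)\,ds\quad(n\ge2).
\]
By induction, $\hat w_n$ is supported in $nB$, and
\[
  \|w_n(t)\|_W\le c_n\big(4|\mu|Nt\big)^{n-1}\|v_0\|_W^n,\qquad
  c_1=1,\quad c_n=\sum_{j+k=n}c_jc_k.
\]
Indeed, $\d_x$ costs a factor $2nN$, the integration of $s^{n-2}$ gains
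a factor $1/(n-1)$, and $2n/(n-1)\le4$. The $c_n$ are the Catalan
numbers, so $c_n\le4^{n-1}$. Moreover $ANT\to0$, and
$\|w_n\|_{H^m}\le C_m(nN^2)^m\|w_n\|_W$. For $N$ large, $v=\sum w_n$
therefore converges in $C([0,T];H^m)$ for every $m$, and
\[
  v(t)=\d_x\Big(AS(t)\Psi(0)-\mu\int_0^tS(t-s)v(s)^2\,ds\Big).
\]
So $v$ is a real smooth solution on $[0,T]$, and $\d_x^{-1}v$ also
belongs to $C([0,T];H^m)$ for every $m$. Multiplying the equation by
$v$ shows that its $L^2$ norm is conserved. Sections~\ref{sec:zero}
to~\ref{sec:kp} apply to this solution, with rapid decay in place of
compact support. On $\T^d$, this proves the theorems.

On $\R^d$, the data must still be made compactly supported. The
classical energy method gives local existence, uniqueness and
continuous dependence in $X=H^3(\R)$ for KdV \cite{BS}, and in
$X=\{f\in H^3(\R^2):\d_x^{-1}f\in H^3(\R^2)\}$ for KP \cite{IN}. In
particular, data close to $v_0$ in $X$ have solutions on $[0,T]$ which
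are close to $v$ in $C([0,T];X)$. Let $\chi\in C_0^\infty(\R^d)$ equal
$1$ near the origin. For fixed $N$, the datum
$A\d_x(\chi(\cdot/R)\Psi(0))$ tends to $v_0$ in $X$ and in every $H^m$
as $R\to\infty$. Take $R=R_N$ so large that the data differ by at most
$1/N$ in $H^N$, and the solutions by at most $1/N$ in $C([0,T];L^2)$.
The smallness of the data and Proposition~\ref{prop:growth} are then
preserved, and the theorems follow as before.

\end{document}
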